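# Sequential quantum repeaters with verified links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential entanglement generation with error detection (SEG-ED) forwards encoded data hop by hop and aborts whenever an error is found. A recent comparison of small codes singled out the two-qubit repetition code, which sustains a secret key rate of 1 bps up to about 1400 km under near-term hardware assumptions. In this paper, we prove an upper bound on the key rate of SEG-ED for Calderbank–Shor–Steane (CSS) codes of any size. When weak noise in the initial entanglement dominates, the two-qubit repetition code attains the decay exponent of this bound. We then surpass the bound with a protocol that verifies each link before the data reach it, still using only error detection and a four-qubit code. With the same hardware parameters and noise models, this protocol provably exceeds 1 bps at 3500 km, which no CSS code can do in SEG-ED. When the other noise sources are small, its range grows as the inverse square of the initial infidelity, against an essentially inverse-linear range for SEG-ED.

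## I. Introduction

Quantum key distribution (QKD) over continental fibre networks without trusted nodes calls for quantum repeaters [1]. Encoded repeaters [2] overcome photon loss by heralding and use a quantum code against the remaining errors. Chains that correct these errors have been studied extensively [2–5], but they need codes that may be out of reach for early devices. A simpler option is to keep only the rounds in which no error is detected [6]. The SEG-ED protocol [7] combines this idea with hop-by-hop forwarding.

Rey-Domínguez, Azuma and Razavi [8] compared several small codes for SEG-ED numerically. With nodes 50 km apart and depolarising memories, they found that the two-qubit repetition code sustains 1 bps up to about 1400 km. The $[[4,2,2]]$ code [9], which they call Iceberg-2, sustains 0.1 bps up to 2100 km. To our knowledge, these are the best results reported for error-detecting chains with that hardware. They leave open whether some other code does much better, and whether the limitation lies in the code or in the protocol.

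In this paper, we address both questions. In SEG-ED, a faulty Bell pair is discovered only once the data have been committed to it. We prove that the resulting loss cannot be avoided by changing the CSS code. We then introduce *SEG with verified links* (SEG-VL), in which a detected fault in a Bell pair costs only a replaceable block.

The ingredients of SEG-VL are known. Comparing stabilisers across Bell pairs is a standard distillation method [10], applied to four pairs in [11]. Teleporting through post-selected Bell states of the four-qubit code goes back to Knill [12]. Syndrome circuits in which two ancillas flag each other are due to Reichardt [13]; see also [14]. Sending a request ahead of the data is borrowed from optical burst switching [15]. Our upper bound uses the relation between post-selection and ferromagnetic spin models, which also appears in [16]. Our contributions are the upper bound, the protocol as a whole, and a closed-form guarantee on its key rate that includes circuit noise and random generation times.

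Our findings are as follows:

- For CSS codes of any size, the key rate of SEG-ED decays with an exponent per hop of at least $4(1-F)$, to first order in the initial infidelity $1-F$. The two-qubit repetition code attains this exponent.
- With the parameters of [8], SEG-VL extends the range at 1 bps from about 1400 km to at least 3500 km. It extends the range at 0.1 bps from 2100 km to at least 4900 km.
- At $F=0.95$, SEG-VL exceeds 1 bps at 1000 km with 15 multiplexed channels instead of 30. With more channels it does so at $F=0.93$, where no number of channels appeared sufficient in [8].

Section II describes the two protocols. Section III gives the error models and states our two theorems, and Sec. IV evaluates them. Section V concludes. The proofs are in the appendices.

## II. Setup description

We use the repeater chain of [8]. Alice and Bob are joined through $N_r$ repeaters by $N=N_r+1$ links of length $L_0$, so the total distance is $L=NL_0$. Each link has $N_{\rm mux}$ quantum channels, with a communication qubit at each end. The nodes also hold data qubits, and local operations take no time.

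A signal crosses a link in time $\tau_0=L_0/c$. We use the receiver-sender layout, in which a batch of parallel entangling attempts takes $\tau_{\rm att}=2\tau_0$. Each attempt succeeds independently with probability

$$
p=\tfrac12\,(p_{\rm cou}\eta_D)^2\,10^{-\alpha_{\rm ch}L_0/10},
$$

where $p_{\rm cou}$ and $\eta_D$ are the coupling and detection efficiencies and $\alpha_{\rm ch}$ is the fibre attenuation.

### A. QKD over the SEG-ED chain

SEG-ED uses an $[[n,k]]$ CSS code with $n\le N_{\rm mux}$. The node holding the data requests the next link, and each channel makes attempts until it succeeds. Once $n$ Bell pairs are ready, after a mean time $\tau_{\rm hop}$, remote CNOT gates turn them into a logical entangled state.

A transversal Bell-state measurement (BSM) then teleports the data. The round is aborted if its outcomes violate a stabiliser. Each user measures a block qubit by qubit in the $Z$ or $X$ basis, tests the available parities, and obtains $k$ bits.

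### B. Verified logical entanglement generation

SEG-VL uses the Iceberg-2 code, with stabilisers $X^{\otimes4}$ and $Z^{\otimes4}$. On request, a link does the following, starting from scratch.

1. **Collect.** All channels run for exactly $M$ batches. Each new pair is moved at once into data qubits, freeing its channel. At each end, the move is a CNOT onto a data qubit in $|0\rangle$, an $X$ measurement of the communication qubit, and a Pauli correction. Only the twelve most recent pairs are kept.
2. **Group.** The four most recent pairs form candidate 1, the next four form candidate 2, and the next four form candidate 3. Incomplete candidates are dropped.
3. **Check.** Each pair is twirled with a pre-agreed random power of the Clifford gate that cycles $X,Y,Z$, applied at one end and complex-conjugated at the other. Each end then measures both stabilisers on its half of each candidate. It returns the block to the code space with a Pauli operator fixed by its outcomes.
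4. **Select.** A candidate is *accepted* if the two ends obtained the same outcomes. The link supplies the first accepted candidate. If there is none, the round is aborted.

The check uses an ancilla $A$ prepared in $|0\rangle$ and an ancilla $B$ prepared in $|+\rangle$. Let $A_j$ be a CNOT from data qubit $j$ to $A$, and let $B_j$ be a CNOT from $B$ to data qubit $j$. The gates are applied in the order

$$
B_1,\ A_1,\ A_2,\ B_2,\ A_3,\ B_3,\ B_4,\ A_4, \tag{1}
$$

after which $A$ is measured in $Z$ and $B$ in $X$. Commuting all the $A_j$ to the front produces two CNOT gates from $B$ to $A$, which cancel. The circuit therefore measures both stabilisers. Without errors, every candidate is accepted and holds two logical Bell pairs.

### C. QKD over the SEG-VL chain

Alice issues a request once every

$$
\tau_{\rm rnd}=\tau_0+M\tau_{\rm att},
$$

and each node forwards it immediately. The collection windows of consecutive links are thus offset by $\tau_0$.

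When a window closes, the downstream node performs its checks and sends the outcomes upstream. On receiving them, the upstream node performs its own checks and selects a candidate. It then applies the BSM of SEG-ED to that block and the data, or its decoding measurement if it is Alice.

Its message reaches the downstream node $2\tau_0$ after the window closed, just when the next link is ready for selection. The data therefore never wait for entanglement generation. The aborts at the BSMs and the users' measurements are as in SEG-ED. Each end of a link needs at most 24 data qubits, for two consecutive windows, and two ancillas.

## III. Rate analysis

For both protocols we use the asymptotic secret key rate of [8], based on the two-basis protocol of [17]:

$$
K=\frac{p_{\rm end}}{\tau}\,r_\infty,\qquad r_\infty=k-H(\vec e_Z)-H(\vec e_X). \tag{2}
$$

Here $\tau$ is $\tau_{\rm hop}$ or $\tau_{\rm rnd}$, and $p_{\rm end}$ is the probability of completing a $Z$-basis round. The vector $\vec e_Z$ ($\vec e_X$) is the distribution of the XOR of the users' strings in completed $Z$-basis ($X$-basis) rounds. We write $H$ for the Shannon entropy and $h$ for the binary entropy.

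### A. Error models

The error models are those of [8]:

- A newly confirmed pair is in a Werner state of fidelity $F>1/4$. We set $w_F=(4F-1)/3$.
- A two-qubit gate fully depolarises its qubits with probability $\beta<1$.
- A measurement errs with probability $\delta<1/2$. Single-qubit gates and preparations are ideal.
- Over a time $t$, a *depolarising* memory randomises its qubit with probability $1-e^{-t/T}$. A *dephasing* memory applies $Z$ with probability $(1-e^{-t/T})/2$.

For SEG-ED we keep the model of [8], in which waiting times are replaced by their means. For SEG-VL we make no such approximation, and no queues form.

### B. Upper bound for SEG-ED

We consider codes with $k\ge1$ in which every qubit is acted on by some stabiliser. This convention only excludes appending unencoded qubits to a code.

**Theorem 1.** *Let*

$$
w=w_F(1-\beta)(1-2\delta)^2e^{-\tau_{\rm hop}/T},
$$

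*where the last factor is omitted for dephasing memories. For every such CSS code and every $N_r\ge1$, SEG-ED satisfies*

$$
K\le\frac{c_k}{\tau_{\rm hop}}\left(\frac{1+w^6}{2}\right)^{N_r-1}, \tag{3}
$$

*where $c_1=1$, $c_k=(2^k-1)/\ln2$ for $2\le k\le4$, and $c_k=k$ for $k\ge5$.*

The proof is in Appendix A. A code that detects many single-qubit errors aborts often, while one that detects few of them loses its secret fraction. The proof shows that the sum of these two losses has a universal minimum.

### C. Lower bound for SEG-VL

The bound for SEG-VL involves several explicit quantities. Faults in the check circuit are described by

$$
q_1=\tfrac74\beta,\qquad q_2=\tfrac{15}4\beta+2\delta,\qquad \zeta=\tfrac12(2q_1+q_2)^2,\qquad q=q_1+q_2+\zeta .
$$

Faults at a BSM are described by

$$
\nu=3\beta+8\delta+6\tau_0/T,\qquad \gamma=\frac{\nu}{1-\nu},\qquad z=\tfrac12\beta+\delta+\tau_0/T .
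$$

For the noise in the stored pairs, let $\xi=1$ for depolarising and $\xi=2/3$ for dephasing memories. Set

$$
\kappa=\frac{2\xi\tau_{\rm att}}{N_{\rm mux}\,p\,T},\qquad
Y_j=-4\ln\!\left[w_F(1-\beta)^2(1-2\delta)^{4/3}\right]+\frac{4\xi\tau_0}{T}+j\kappa .
$$

With $f(y)=\frac34-(\frac34-2q)e^{-y}$ and $g(y)=1-e^{-y/2}$, define

$$
Q_1=f(Y_{10}),\qquad Q_2=Q_1f(Y_{30}),\qquad Q_3=Q_2f(Y_{50}),
$$

$$
\bar n=1+Q_1+Q_2,\qquad \bar s=\tfrac13(Q_1+Q_2+Q_3),
$$

$$
\bar u=\tfrac3{16}\left[g(Y_{10})^2+\tfrac{15}2\kappa^2e^{-Y_{10}}+Q_1\,g(Y_{30})g(Y_{34})+Q_2\,g(Y_{50})g(Y_{54})\right].
$$

The number $Q_b$ bounds the probability that the first $b$ candidates are all rejected, and $\bar u$ accounts for undetected errors in the pairs. A shortage of pairs is described by

$$
V_m=e^{-\lambda+(m-1)p}\sum_{j<m}\frac{\lambda^j}{j!},\qquad \lambda=MN_{\rm mux}\,p .
$$

Finally, with $D=\bar n(q_1+\zeta+q_2q)+q_2\bar s$, a link is summarised by three numbers:

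$$
\begin{aligned}
a&=1-2D-(V_4+Q_1V_9+Q_2V_{14}+Q_3),\\
\alpha&=D/a,\\
x&=\left[\bar u+\bar n(2\zeta+q_1^2)+2q_1\bar s\right]/a .
\end{aligned} \tag{4}
$$

Call a link *clean* if it supplies a candidate whose two halves are both in the code space just after their checks. We will show that a link is clean with probability at least $a$. The number $\alpha$ bounds the relative probability that a given half lies outside the code space, and $x$ bounds the logical error probability of a clean link in either basis.

**Theorem 2.** *Define*

$$
\Delta=2\alpha+N\alpha(2\gamma+\alpha)+\frac{6(N+1)z^2}{1-\nu},\qquad
\bar e=1-(1-\Delta)\,\frac{1+3(1-4x/3)^N}{4}.
$$

*If $q\le3/8$, $\nu<1/2$, $a>0$, $x\le1/2$, $\gamma+\alpha\le1$ and $\bar e\le3/4$, then SEG-VL satisfies $p_{\rm end}\ge[a(1-\nu)]^N$ and $r_\infty\ge2[1-h(\bar e)-\bar e\log_23]$. Whenever the latter bound is non-negative,*

$$
K\ge\frac{2\,[a(1-\nu)]^N}{\tau_{\rm rnd}}\left[1-h(\bar e)-\bar e\log_23\right]. \tag{5}
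$$

The proof is in Appendix B. It remains valid if $a$ is rounded down and $\alpha$ and $x$ are rounded up.

## IV. Results

We first use Theorem 1 to compare codes, and then compare the two protocols. All values given for our bounds are direct evaluations of Eqs. (3)–(5).

### A. Comparison between error detection codes

Consider the limit in which only the initial entanglement is noisy, with $w=w_F\to1$ and $w^{N_r}\to e^{-\theta}$. Since $(1+w^6)/2=w^3+O((1-w)^2)$, Theorem 1 gives

$$
\limsup K\tau_{\rm hop}\le c_k\,e^{-3\theta}.
$$

This is an exponent of $3(1-w)=4(1-F)$ per hop.

Now take the two-qubit repetition code. Werner noise on a pair is equivalent to independent $X$, $Y$ and $Z$ flips, each of probability $(1-\sqrt w)/2$. Over the chain, each of the six kinds of flip therefore occurs a Poisson number of times, with mean $\theta/4$. The probability of two flips on one link tends to zero.

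Four kinds of flip are detected, so $p_{\rm end}\to e^{-\theta}$. The other two act as the same logical operator. They give an error rate $(1-e^{-\theta})/2$ in one basis and none in the other. By Pinsker's inequality,

$$
K\tau_{\rm hop}\to e^{-\theta}\left[1-h\!\left(\frac{1-e^{-\theta}}2\right)\right]\ge\frac{e^{-3\theta}}{2\ln2}.
$$

The exponent in Theorem 1 is thus optimal, and the smallest code attains it. Moreover, $4c_k\ln2/n\le12$ whenever $n>k$. In this limit, no CSS code yields more than twelve times as much key per Bell pair as the two-qubit code, at any distance. This extends the numerical observation of [8] from a few codes to all CSS codes.

### B. Range under near-term hardware

Unless stated otherwise, we use the parameters of [8], listed in Table I. They give $p=0.011523$, $\tau_0=0.25$ ms and $\nu=0.0125$.

**Table I.** Configuration parameters.

| $p_{\rm cou}$ | $\eta_D$ | $\alpha_{\rm ch}$ | $F$ | $\beta$ | $\delta$ | $T$ | $N_{\rm mux}$ | $c$ | $L_0$ |
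|---|---|---|---|---|---|---|---|---|---|
| 0.4 | 0.9 | 0.15 dB/km | 0.99 | $10^{-3}$ | $10^{-3}$ | 1 s | 12 | $2\times10^5$ km/s | 50 km |

Table II gives the link quantities for five cases, and Table III gives the resulting key rates.

**Table II.** Link quantities. Case 2 has dephasing memories and the others have depolarising memories. We round $a$ down, and $\alpha$ and $x$ up.

| Case | $F$ | $N_{\rm mux}$ | $M$ | $Q_1$ | $Q_2$ | $Q_3$ | $10^3\bar u$ | $a$ | $10^3\alpha$ | $10^3x$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 0.99 | 12 | 150 | 0.1147 | 0.02298 | 0.00630 | 1.592 | 0.9875 | 2.40 | 1.89 |
| 2 | 0.99 | 12 | 150 | 0.0990 | 0.01573 | 0.00335 | 0.957 | 0.9910 | 2.30 | 1.21 |
| 3 | 0.99 | 45 | 40 | 0.0801 | 0.00845 | 0.00110 | 0.464 | 0.9939 | 2.19 | 0.67 |
| 4 | 0.95 | 15 | 120 | 0.2339 | 0.06791 | 0.02313 | 7.803 | 0.9666 | 3.12 | 8.59 |
| 5 | 0.93 | 240 | 10 | 0.2648 | 0.07105 | 0.01931 | 8.895 | 0.9742 | 3.22 | 9.68 |

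**Table III.** Guaranteed key rates of SEG-VL.

| Case | $L$ (km) | $\bar e$ | $K\ge$ (bps) | SEG-ED, as reported in [8] |
|---|---|---|---|---|
| 1 | 1400 | 0.0580 | 7.7 | about 1 bps |
| 1 | 2100 | 0.0832 | 4.2 | about 0.1 bps |
| 1 | 3500 | 0.1309 | 1.06 | |
| 1 | 4900 | 0.1754 | 0.11 | |
| 2 | 2000 | 0.0545 | 6.8 | below 0.1 bps |
| 2 | 4600 | 0.1145 | 1.1 | |
| 3 | 8500 | 0.1217 | 1.1 | |
| 4 | 1000 | 0.1615 | 1.3 | 1 bps needs 30 channels |
| 5 | 1000 | 0.1788 | 6.8 | 1 bps not reached |

For example, case 1 at 3500 km has $N=70$, $\tau_{\rm rnd}=75.25$ ms and $\Delta=0.01078$. Theorem 2 gives $p_{\rm end}\ge0.1718$ and $r_\infty\ge0.465$, so $K\ge1.06$ bps.

Theorem 1 shows that these rates are also beyond the codes that were not examined in [8]. A geometric waiting time is the ceiling of an exponential one with rate $|\ln(1-p)|$. Hence

$$
\tau_{\rm hop}\ge\tau_0+\frac{\tau_{\rm att}}{|\ln(1-p)|}\sum_{i=0}^{n-1}\frac1{N_{\rm mux}-i}.
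$$

The right-hand side of Eq. (3) decreases with $\tau_{\rm hop}$, so we may substitute this value and use $k<n\le N_{\rm mux}$. Table IV gives the result for case 1.

**Table IV.** Upper bounds for SEG-ED in case 1 at 3500 km.

| $n$ | 2 | 3 | 4 | 5 to 12 |
|---|---|---|---|---|
| $\tau_{\rm hop}\ge$ (ms) | 7.76 | 12.08 | 16.87 | 22.26 |
| $c_k\le$ | 1 | 4.33 | 10.1 | 21.7 |
| $K\le$ (bps) | 0.77 | 0.95 | 0.66 | 0.41 |

No CSS code therefore lets SEG-ED reach 1 bps at 3500 km. These bounds are conservative, since they ignore some noise sources, including the decoherence of waiting Bell pairs.

The separation is wider with more channels. For case 3 at 8500 km, the same calculation for $n=2,3,4,5$ and $n\ge6$ gives $K<0.05$ bps. There, SEG-VL exceeds SEG-ED with any CSS code by a factor of more than twenty.

### C. Dependence on the initial fidelity

Cases 4 and 5 show that verification also relaxes the demands on the initial entanglement. When that is the dominant noise source, the two protocols have different scaling laws.

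**Corollary.** *Fix $N_{\rm mux}$, $p$ and $\tau_0$. Let $\varepsilon=1-F\to0$, with $\beta$, $\delta$ and $\tau_0/T$ all $O(\varepsilon^2)$. Then SEG-VL achieves $K=\Omega(1/\log(1/\varepsilon))$ over $\Omega(\varepsilon^{-2})$ links. With any choice of CSS codes, SEG-ED achieves such a rate over only $O(\varepsilon^{-1}\log\log(1/\varepsilon))$ links.*

*Proof.* Choose $M=\Theta(\log(1/\varepsilon))$ so that $V_{14}\le\varepsilon^2$. The $Y_j$ that appear above are $O(\varepsilon)$, so $Q_b=O(\varepsilon^b)$. It follows that $1-a$, $\alpha$, $x$, $\nu$ and $z$ are all $O(\varepsilon^2)$. If $N\varepsilon^2$ is at most a small enough constant, then $[a(1-\nu)]^N\ge1/2$ and $\bar e\le0.1$. Equation (5) now gives the first claim.

For the second claim, $c_k\le6N_{\rm mux}$ and $\tau_{\rm hop}\ge\tau_0$. Equation (3) thus gives $K=O(e^{-3\varepsilon N})$ for small $\varepsilon$, uniformly over codes. ∎

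## V. Conclusion

We have shown that the choice of CSS code can take SEG-ED only so far. Its key rate decays at a rate that is first order in the initial infidelity, and the two-qubit repetition code already has the best exponent when weak link noise dominates. Verifying the links before use removes this first-order loss. With the hardware parameters of [8], it extends the range at 1 bps by a factor of about 2.5 and raises the rate at 2100 km about fortyfold, without correcting any error.

These gains have costs. SEG-VL generates about 21 pairs per link and round in case 1, and its fixed window makes it slower over short chains. Its links also start working before they know whether the round has survived upstream. This does not affect the two-user rate, but it gives up part of the resource saving that SEG-ED offers in shared networks.

We have not optimised the node spacing or the number of candidates. We do not claim that SEG-VL is optimal, or that it outperforms repeaters with large error-correcting codes.

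## Data availability statement

No simulations or experiments were performed. Our numerical values follow from the displayed formulae and the listed parameters.

## Appendix A: Proof of Theorem 1

### 1. Noise as independent flips

Every noise channel in the model applies, with some probability $b$, a uniformly random element of a group $\Gamma$ of Pauli operators, taken modulo phases. Such a channel is a composition of independent *flips*, one for each non-identity element of $\Gamma$. Their probabilities $p_f\le1/2$ are given by

$$
1-2p_f=(1-b)^{2/|\Gamma|}.
$$

Indeed, both channels fix the Pauli operators that commute with $\Gamma$ and multiply all others by $1-b$. Every syndrome bit, and every bit of the XOR of the users' strings, is a parity of flips.

We single out two kinds of noise layer, whose action is derived in Appendix B of [8]. Each acts independently on the $n$ positions of the block.

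- A *link layer* consists of the Werner noise and of one $X$ flip and one $Z$ flip of probability $\delta$, from the measurements in the remote CNOT. The $Z$ part of its error lands on the upstream block and the $X$ part on the downstream block. We set $w_1=w_F(1-2\delta)$.
- A *swap layer* consists of the gate noise of the BSM, its two measurement errors, and any depolarising noise on the stored data. We set $w_2=(1-\beta)(1-2\delta)e^{-\tau_{\rm hop}/T}$, without the last factor for dephasing memories.

Thus $w=w_1w_2$. On one position, a layer of kind $l\in\{1,2\}$ is a depolarising channel with parameter $w_l/(1-2\delta)$, followed by $X$ and $Z$ flips of probability $\delta$. This has two consequences:

(i) Its eigenvalue on each non-identity Pauli operator lies in $[0,w_l]$.

(ii) The product of $1-2p_f$ over its $X$ flips is at most $\sqrt{w_l}$, and likewise for its $Z$ flips.

We retain the layers of the $N_r-1$ links between repeaters, and those of $N_r-1$ of the BSMs.

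### 2. Completion probability

Let $S$ be the stabiliser group. At each repeater $i$, draw independently a uniform $X$-type stabiliser $s_i^X$ and a uniform $Z$-type stabiliser $s_i^Z$. The indicator that all BSMs pass is the average, over these draws, of the product of the observed signs of the chosen stabilisers.

For a fixed draw, the expected sign factorises over the noise channels, with all factors in $[0,1]$. We drop the factors outside the retained layers and apply (i). Writing $|s|$ for the weight of $s$, we obtain

$$
p_{\rm end}\le\mathbb E\left[\prod_{i=1}^{N_r-1}w_1^{|s_i^Xs_{i+1}^Z|}\ \prod_{i=1}^{N_r-1}w_2^{|s_i^Xs_i^Z|}\right].
$$

Within each product, the operators are independent and uniform on $S$. Hölder's inequality, with exponents $\ln w/\ln w_1$ and $\ln w/\ln w_2$, gives

$$
p_{\rm end}\le\left(\mathbb E\,w^{|s|}\right)^{N_r-1}, \tag{A1}
$$

with $s$ uniform on $S$. If $w_1$ or $w_2$ equals 1, this is immediate.

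Let $U$ be the set of positions $j$ at which some non-identity single-qubit Pauli operator $P_j$ commutes with $S$. Since $S$ is CSS and acts on every qubit, $P_j$ is unique and equals $X$ or $Z$. A uniform stabiliser is non-trivial with probability $1/2$ at a position in $U$, and with probability $3/4$ elsewhere. With $n_1=|U|$ and $n_2=n-n_1$, we have

$$
\mu:=\mathbb E|s|=\tfrac12n_1+\tfrac34n_2\ge n/2 .
$$

By convexity, any random variable $R\in[0,6]$ with mean at least 3 satisfies

$$
\mathbb E\,w^R\le\tfrac12(1+w^6). \tag{A2}
$$

Suppose that $\mu\ge3$. Let $R$ be the weight of $s$ on any $\min(n,6)$ positions, so that $R\le|s|$ and $\mathbb ER\ge3$. The theorem then follows from (A1), (A2) and $r_\infty\le k\le c_k$.

### 3. Codes that detect few errors

From now on $\mu<3$. This implies $n\le5$, $k\le4$ and $n_2\le3$.

Let $m$ be the rank of the operators $P_j$ modulo $S$. Adjoining them to $S$ fixes every qubit in $U$ and leaves an $[[n_2,k-m]]$ CSS code on the other qubits. No single-qubit error commutes with all stabilisers of this smaller code. Each of its qubits therefore lies in both an $X$-type and a $Z$-type stabiliser, which rules out $n_2=1$.

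If $k-m\ge1$, the smaller code would have at most two generators. They would have to be $X^{\otimes3}$ and $Z^{\otimes3}$, which anticommute. Hence $m=k$, and in particular $n_1\ge1$.

For a logical operator $\ell$, let $d_\ell$ be the number of the $P_j$ that anticommute with it. We claim that

$$
d_\ell\ge1\quad\Longrightarrow\quad d_\ell\ge3-\mu. \tag{A3}
$$

If $n_2\ge2$, then $\mu\ge2$ and the claim holds. Now let $n_2=0$, and suppose that $\ell$ anticommutes with $P_j$ only. Multiplying $\ell$ by suitable $P_i$ leaves a single-qubit operator at $j$ that commutes with $S$ and anticommutes with $P_j$. This contradicts the uniqueness of $P_j$. So $d_\ell\ge2$, which forces $n\ge2$ and $\mu\ge1$. This proves (A3).

### 4. Secret fraction

Fix a basis and a logical operator $\ell$ that is measured in it. Let $\chi_\ell$ be the expected product of the users' $\pm1$ values of $\ell$, conditioned on completion.

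We use the Griffiths–Kelly–Sherman inequalities [18]. They concern spins $\omega_f=\pm1$ with weight $\exp(\sum_CJ_C\omega_C)$, where $\omega_C=\prod_{f\in C}\omega_f$ and all $J_C\ge0$. They state that each $\langle\omega_C\rangle$ is non-negative and non-decreasing in every coupling.

Set $\omega_f=-1$ when flip $f$ occurs. The flip probabilities correspond to the single-spin couplings $\frac12\ln[(1-p_f)/p_f]\ge0$. Each passed parity test is the limit of a coupling $J_C\to+\infty$. The inequalities therefore apply, and $\chi_\ell$ can only increase when flips are switched off.

Switch off all flips except the $P_j$ in the retained layers. These affect no parity test, so they remain independent after conditioning. Property (ii) and Eq. (A3) give, whenever $d_\ell\ge1$,

$$
\chi_\ell^2\le w^{d_\ell(N_r-1)}\le w^{(3-\mu)(N_r-1)}. \tag{A4}
$$

The changes that the $P_j$ cause in the $Z$-basis string span a space of some dimension $m_Z$. Define $m_X$ likewise, so that $m_Z+m_X=m=k$. In each basis $\mathcal B$, choose $m_{\mathcal B}$ parities of the string that distinguish these changes. Every non-trivial combination $\ell$ of them has $d_\ell\ge1$.

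The entropy of the string is at least the collision entropy of these parities. By Parseval's identity,

$$
H(\vec e_{\mathcal B})\ge m_{\mathcal B}-\log_2\Big(1+\sum_\ell\chi_\ell^2\Big)\ge m_{\mathcal B}-\frac1{\ln2}\sum_\ell\chi_\ell^2 .
$$

The two bases together contribute $2^{m_Z}+2^{m_X}-2\le2^k-1$ terms. For $k=1$ we use instead the standard bound $1-h((1-\chi)/2)\le\chi^2$. In all cases, (A4) gives $r_\infty\le c_kw^{(3-\mu)(N_r-1)}$. Combining this with (A1),

$$
K\tau_{\rm hop}\le c_k\left(\mathbb E\,w^{|s|+3-\mu}\right)^{N_r-1}.
$$

The variable $|s|+3-\mu$ has mean 3. It lies in $[0,6]$, because $n-\mu\le n/2<3$. Equation (A2) completes the proof. ∎

## Appendix B: Proof of Theorem 2

### 1. The check circuit

Faults in circuit (1) at one end change its two recorded outcomes by some $v\in\mathbb F_2^2$ and leave a Pauli error $e$ on the block. After the outcome-dependent correction, the block has syndrome $\sigma={\rm syn}(e)+v$.

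Let $\mathsf x$ and $\mathsf z$ be the syndromes of a single $X$ and a single $Z$ error. An $X$ on ancilla $A$, or an error in its measurement, gives $(v,\sigma)=(\mathsf x,\mathsf x)$. A $Z$ on ancilla $B$, or an error in its measurement, gives $(\mathsf z,\mathsf z)$.

The other ancilla errors, $Z$ on $A$ and $X$ on $B$, spread to the data qubits that the ancilla has yet to meet. We call them *hooks*. Propagating each error through (1) gives Table V.

**Table V.** The pair $(v,\sigma)$ caused by an error just after each gate. The last three columns count the two-qubit Pauli faults of type I ($v=0$, $\sigma\ne0$), type II ($v\ne0$, $\sigma=0$) and type III (both non-zero).

| Gate | Data $X$ | Data $Z$ | Hook | I | II | III |
|---|---|---|---|---|---|---|
| $B_1$ | $(\mathsf x,0)$ | $(0,\mathsf z)$ | $(\mathsf x,0)$ | 2 | 6 | 6 |
| $A_1$ | $(0,\mathsf x)$ | $(0,\mathsf z)$ | $(0,\mathsf z)$ | 6 | 2 | 6 |
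| $A_2$ | $(0,\mathsf x)$ | $(\mathsf z,0)$ | $(\mathsf z,\mathsf z)$ | 3 | 3 | 9 |
| $B_2$ | $(0,\mathsf x)$ | $(0,\mathsf z)$ | $(\mathsf x,\mathsf x)$ | 3 | 3 | 9 |
| $A_3$ | $(0,\mathsf x)$ | $(\mathsf z,0)$ | $(0,\mathsf z)$ | 3 | 3 | 9 |
| $B_3$ | $(0,\mathsf x)$ | $(0,\mathsf z)$ | $(\mathsf x,0)$ | 3 | 3 | 9 |
| $B_4$ | $(\mathsf x,0)$ | $(0,\mathsf z)$ | $(0,0)$ | 2 | 6 | 6 |
| $A_4$ | $(0,\mathsf x)$ | $(0,\mathsf z)$ | $(0,0)$ | 6 | 2 | 6 |

The counts follow by linearity and total 28, 28 and 60. The four remaining non-identity faults have $v=\sigma=0$. They leave $X^{\otimes4}$, $Z^{\otimes4}$ or the identity on the block, so we no longer count them as faults.

Each gate fault has probability $\beta/16$. Including the two measurements, the probabilities of the three types sum to $q_1$, $q_1$ and $q_2$. Two or more faults occur at one end with probability at most $\zeta$. Consequently, $\Pr[v\ne0]\le q$ at each end.

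### 2. A single candidate

Fix the generation times. The twirled pairs of a candidate are then independent Werner states. Denote their parameters by $\eta_1,\dots,\eta_4$ and their product by $W$, and suppose that $W\ge e^{-y}$.

Every non-identity stabiliser has weight four. Each non-zero syndrome of the pairs therefore has probability

$$
(1-W)/4\le f(y)/3 .
$$

The candidate is accepted when this syndrome equals $v+v'$, where $v$ and $v'$ belong to the two ends. Hence

$$
\Pr[\text{rejected}]=\tfrac34(1-W)+W\Pr[v\ne v']\le f(y). \tag{B1}
$$

Next, suppose that the candidate is accepted with $\sigma\ne0$ at a given end. That end had at least two faults, one fault of type I, or one fault of type III. In the last case, either $v'\ne0$ or the pairs had syndrome $v$. Thus

$$
\Pr[\text{accepted, with }\sigma\ne0\text{ at a given end}]\le q_1+\zeta+q_2q+\tfrac13q_2f(y). \tag{B2}
$$

It remains to bound the logical errors. The errors on the pairs that are undetected and also leave the $Z$-basis string unchanged form a group, generated by $X^{\otimes4}$ and the even-weight $Z$ strings. This group has 16 elements and is its own commutant. Its probability is therefore the average eigenvalue of the noise on its elements, namely $(1+\sum_{i<j}\eta_i\eta_j+9W)/16$.

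The probability of zero syndrome is $(1+3W)/4$. Subtracting, an undetected error that changes the string has probability

$$
\frac1{16}\sum_{\{ij|kl\}}(1-\eta_i\eta_j)(1-\eta_k\eta_l)\le\frac3{16}\big(1-\sqrt W\big)^2\le\frac3{16}\,g(y)^2 .
$$

The sum runs over the three pairings of the positions, and we used $\eta_i\eta_j+\eta_k\eta_l\ge2\sqrt W$. The $X$ basis is symmetric.

If a clean accepted candidate did suffer circuit faults, one of three things happened:

- one end had at least two faults;
- each end had a single fault of type II;
- there was just one fault, of type II, and the pairs had the matching syndrome.

In either basis, it follows that

$$
\Pr[\text{accepted, clean and in error}]\le\tfrac3{16}g(y)^2+2\zeta+q_1^2+\tfrac23q_1f(y). \tag{B3}
$$

### 3. Random generation times

Number the attempts backwards from the end of the window, using a fixed order within each batch. Extend the sequence indefinitely with fictitious attempts. The $j$-th success has index $t_j=G_1+\dots+G_j$, where the $G_i$ are independent geometric variables of mean $1/p$. Candidate $b$ exists exactly when $t_{4b}\le MN_{\rm mux}$.

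When the window closes, pair $j$ has age at most $t_j\tau_{\rm att}/N_{\rm mux}$. Its upstream qubit is stored for a further $\tau_0$ before the check. The move at each end adds a depolarising channel with parameter $1-\beta$ and a phase flip of probability $\delta$.

Twirling replaces the three eigenvalues of the total noise by their arithmetic mean, which is at least their geometric mean. A flip of probability $p_f$ contributes $(1-2p_f)^{2/3}$ to the latter. For candidate $b$ we may therefore take

$$
y_b=Y_0+\kappa p\sum_{j=4b-3}^{4b}t_j .
$$

This variable has mean $Y_{16b-6}$, and each $G_i$ appears in it with a coefficient between $0$ and $4\kappa p$. Also, ${\rm Var}\,y_1\le(16+9+4+1)\kappa^2=30\kappa^2$.

The $y_b$ are correlated. The following lemma controls their products.

**Lemma.** *Let $\phi_1,\dots,\phi_r$ be non-negative, non-decreasing, concave and differentiable on $[0,\infty)$. For any candidates $b_1,\dots,b_r$ and any integers $m\ge1$ and $t\ge0$,*

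$$
\mathbb E\Big[\mathbf 1_{t_m>t}\prod_{i=1}^r\phi_i(y_{b_i})\Big]\le\Pr[t_{m+r}>t]\,\prod_{i=1}^r\phi_i\big(Y_{16b_i-6+4(i-1)}\big).
$$

*Proof.* Bound each $\phi_i$ by its tangent at the point appearing on the right. Each factor becomes an affine function of the $G_j$ with non-negative coefficients and constant term.

Let $\Sigma$ be a sum of $l$ independent geometric variables, and let $G'$ be one more. The negative binomial probabilities $P_l(j)=\binom{j+l-1}{j}p^l(1-p)^j$ of $\Sigma-l$ satisfy $jP_l(j)=\frac{l(1-p)}pP_{l+1}(j-1)$. Hence, for any $\psi\ge0$,

$$
\mathbb E[\Sigma\,\psi(\Sigma)]=\mathbb E[\Sigma]\,\big\{p\,\mathbb E\psi(\Sigma)+(1-p)\,\mathbb E\psi(\Sigma+G')\big\}.
$$

We may therefore replace an affine factor by its mean, provided we pass to a mixture of laws in which at most one variable has gained an extra geometric term. In each of these laws, the variables are still independent sums of geometric variables, so the step can be repeated.

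Each step raises the mean of every $y_b$ by at most $4\kappa$ and adds at most one geometric term to $t_m$. Removing the $r$ factors in order gives the claim. ∎

Both $f$ and $g$ satisfy the hypotheses of the lemma. Put $Q_0=1$. Taking $t=0$ gives $\mathbb E\prod_{i\le b}f(y_i)\le Q_b$, as well as

$$
\mathbb E[f(y_1)g(y_2)^2]\le Q_1\,g(Y_{30})g(Y_{34}),\qquad
\mathbb E[f(y_1)f(y_2)g(y_3)^2]\le Q_2\,g(Y_{50})g(Y_{54}).
$$

For the first candidate, the tangent at $Y_{10}$ and the variance bound give directly

$$
\mathbb E\,g(y_1)^2\le g(Y_{10})^2+\tfrac{15}2\kappa^2e^{-Y_{10}}.
$$

Finally, exactly $j$ pairs are generated with probability at most $e^{-\lambda+jp}\lambda^j/j!$. Hence $\Pr[t_m>MN_{\rm mux}]\le V_m$.

Given the generation times, the candidates are independent. The link supplies nothing only if exactly $b\le3$ candidates exist and all of them are rejected. By (B1) and the lemma with $m=4b+4$, this has probability at most

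$$
\sum_{b=0}^2Q_bV_{5b+4}+Q_3 .
$$

Candidate $b$ is supplied only if the earlier ones are rejected. Multiply (B2) and (B3) by $\prod_{i<b}f(y_i)$, take expectations, and sum over $b=1,2,3$. The first sum is at most $D$ and the second is at most $ax$. We conclude that:

- a link is clean with probability at least $a$;
- it supplies a candidate with $\sigma\ne0$ at a given end with at most $\alpha$ times its probability of being clean;
- given that it is clean, it has a logical error in a given basis with probability at most $x$.

### 4. Swapping and decoding

At each position of a BSM, the gate, the two measurements and the storage for $2\tau_0$ cause an error with probability at most $\frac34\beta+2\delta+\frac32\tau_0/T=\nu/4$. The noise of a BSM therefore has zero syndrome with probability at least $1-\nu$. The same bound holds for the two users taken together. Requiring all links to be clean and all these syndromes to vanish gives

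$$
p_{\rm end}\ge[a(1-\nu)]^N. \tag{B4}
$$

A round can also be completed with links that are not clean, because syndromes can cancel at a BSM or escape a user's test. We bound the weight of these rounds by induction along the chain.

Consider a node whose outgoing block has syndrome $\sigma$. Let $\Phi(\sigma)$ be the probability that the round survives up to and including this node. We normalise it by the probability of survival with all earlier links clean, given $\sigma=0$. Suppose that

$$
\Phi(0)\le C,\qquad \Phi(\sigma)\le C\rho\quad(\sigma\ne0),\qquad \rho\le1 .
$$

At Alice this holds with $C=\rho=1$, since a block in the code space passes her parity test with probability at least $1/2$.

After the next link, the normalised weight is at most $C(1+\alpha\rho)$ for zero downstream syndrome. It is at most $C\alpha$ for all non-zero downstream syndromes together.

The next BSM passes when the syndrome of its own noise equals the sum of those of its two blocks. Relative to the zero syndrome, any specified non-zero syndrome has weight at most $\gamma\le1$. The hypothesis therefore holds at the next repeater with

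$$
C'=C(1+\alpha\rho+\alpha\gamma),\qquad \rho'=\gamma+\alpha .
$$

At Bob, the total weight is at most $C(1+\alpha\rho+\alpha)$. The product of all $N$ factors is at most $\exp[2\alpha+N\alpha(2\gamma+\alpha)]$. Hence, in either basis,

$$
\Pr[\text{all links clean}\mid\text{completed}]\ge1-2\alpha-N\alpha(2\gamma+\alpha). \tag{B5}
$$

Now condition on completion with all links clean. The noise at each node then passes its test on its own, so the errors of the links and nodes are independent.

At one position of a node, an error that affects the chosen basis has probability at most $z$. An undetected change of the string needs at least two such positions. Each of the $N+1$ nodes therefore changes it with probability at most $6z^2/(1-\nu)$.

The logical errors of the links are independent and identically distributed on $\mathbb F_2^2$. Their three non-trivial Fourier coefficients $\chi_1,\chi_2,\chi_3$ are at least $1-2x\ge0$ and have mean at least $1-4x/3$. By convexity, the errors sum to zero with probability

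$$
\frac{1+\chi_1^N+\chi_2^N+\chi_3^N}4\ge\frac{1+3(1-4x/3)^N}4 .
$$

Combining this with (B5) and the bound for the nodes, the users' strings differ in a completed round with probability at most $\bar e$, in either basis. Since $\bar e\le3/4$, Fano's inequality bounds both entropies in Eq. (2) by $h(\bar e)+\bar e\log_23$. Together with (B4), this proves the theorem. ∎
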